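# Generation of Arbitrary Two-Mode $N$-Photon States at Linear Cost using Linear Optics and Quantum Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recursive method is given that produces any state of $N$ photons in two modes exactly, from $O(N)$ single photons on average. Photon-number cat states are a special case. The method needs only linear optics, photon counters, and a quantum memory with feed-forward. The scaling is optimal: every such state requires asymptotically at least $6N/5$ input photons.

&nbsp;

The probes of two-path interferometry with a fixed photon number are the states

$$|\psi\rangle=\sum_{k=0}^N c_k\,|k,N-k\rangle=\sum_{k=0}^N c_k\frac{a^{*k}\,b^{*(N-k)}}{\sqrt{k!(N-k)!}}|0\rangle ,\tag{1}$$

where $a^*$ and $b^*$ are creation operators. The cat (or NOON) state, with $c_0=c_N=1/\sqrt2$, is of interest for lithography and frequency measurements [1]. Other coefficients are better for estimating a completely unknown phase or for resisting loss [2]. The early linear-optical schemes for these states have exponentially small success probabilities [3], and better passive circuits are still being found [4]. Cerf, Fiurášek, Iblisdir and Massar [5] showed that a tree of fusions with a quantum memory makes a cat state from $N^{O(\log N)}$ single photons when $N$ is a power of 2. Cable and Dowling [6] reached a linear scaling, but they start from two large Fock states and obtain an approximate cat state with a random photon number. Memories have also been proposed for assembling the states (1) photon by photon [7], and for growing Fock states at polynomial cost [8]. Linear-optical quantum computing [9,10] suggests a polynomial cost in general, but we know of no linear bound for the family (1).

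In this paper we determine the cost of every state (1) up to a constant factor. The resources are ideal single photons, beam splitters, phase shifters, number-resolving detectors, and a memory with feed-forward. Let $\mathcal M(\psi)$ be the least mean number of single photons consumed in producing $|\psi\rangle$ exactly, failed attempts included. We will prove that there is an absolute constant $C$ such that, for all $N$ and all $\psi$,

$$\left(\tfrac65-o(1)\right)N\;\le\;\mathcal M(\psi)\;\le\;CN. \tag{2}$$

The yield $N^{-\Theta(\log N)}$ of Ref. [5] thus becomes $\Theta(1/N)$, and the restrictions to cat states and to powers of 2 disappear. The difficulty for a general state is that the photons detected along the way reveal the relative intensity of the two modes. We will arrange that almost all of them carry no such information. The rest are erased with a much smaller copy of the resource state being built, which closes the recursion.

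We rely on one result from linear-optical quantum computing [9,10]. A circuit of $G$ gates on dual-rail qubits can be executed exactly with ${\rm poly}(G/\delta)$ photons on average, up to a heralded failure whose probability is at most $\delta$ and independent of the state. (One uses the teleported gates of Ref. [9], with ancillas prepared off-line.) A *register* is an integer stored in binary in such qubits. We call a circuit *small* if its size is polylogarithmic in the integers it handles. Modular addition, integer square roots, and Fourier transforms modulo a power of 2 have exact small circuits.

We write $|n;v\rangle$ for the normalized state of $n$ photons in the single mode $\sum_l v_la_l^*$, and $P_n(k|p)$ for the binomial distribution. For $0<p<1$,

$$P_n(k|p)\ge\frac1{\sqrt{2n}}\exp\left[-\frac{(k-np)^2}{np(1-p)}\right]. \tag{3}$$

This follows from $P_n(k|k/n)\ge(2n)^{-1/2}$ [11] and the fact that the relative entropy is at most the $\chi^2$ divergence.

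Our first operation is the *emission* $|j\rangle\to|j\rangle|1_j\rangle$, which copies a register with $d$ values onto the position of one photon among $d$ modes. Such a photon can be processed arbitrarily by an interferometer [12], a fact also exploited for gate synthesis in Ref. [13]. Emission consumes one copy of $|\Lambda_d\rangle\propto\sum_{j=0}^{d-1}|j\rangle|1_j\rangle$. We subtract the data from the register of $\Lambda_d$ modulo $d$, measure the difference, and relabel the modes cyclically. To undo an emission, we detect the photon behind a Fourier multiport. This leaves a phase linear in $j$, which single-qubit gates remove.

The state $\Lambda_d$ costs $O(d)$ photons. For $\Lambda_3$, entangle a register with three qubits of which only the $j$th is 1. Send their three 0-rails into a Fourier multiport, and accept if both photons leave through the first port. Next, two copies of $\Lambda_d$ give $\Lambda_{2d-2}$. Take a register uniform over $0\le j<2d-2$ and emit one photon with each copy, into the modes $(j+1,0)$ if $j<d-1$ and into $(0,j-d+2)$ otherwise. The two modes numbered 0 then hold exactly one photon. We detect it behind a 50:50 beam splitter and correct the resulting sign. If the small circuits at level $l$ fail with probability $f_l=(l+2)^{-2}$, the mean cost $\tau_l$ for $d=2^l+2$ obeys

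$$\tau_{l+1}\le\frac{2\tau_l+{\rm poly}(l)}{1-f_l},\qquad\sum_l f_l<\infty, \tag{4}$$

so that $\tau_l=O(2^l)$.

We can now emit a photon, attenuate and phase-shift each mode, and undo the emission. This applies any heralded map $|j\rangle\to f(j)|j\rangle$ with $|f(j)|\le1$, using $O(d)$ photons and a small circuit. We call it a *table* of size $d$. Placed between Hadamard gates, a table also computes any Boolean function of $j$.

Emission reduces the upper bound in Eq. (2) to the preparation of a single state,

$$|\Phi_N\rangle=\frac1{\sqrt{N+1}}\sum_{k=0}^N|k\rangle\,|k,N-k\rangle , \tag{5}$$

whose first factor is a register. Indeed, emit $|1_k\rangle$, measure the register qubits in the $\pm$ basis, and correct the signs. One photon is then maximally entangled with the $N$ others, and we use it for remote state preparation (see Ref. [14] for covariant protocols and for optical ones).

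Two-mode interferometers $g\in SU(2)$ act irreducibly on the states (1), through matrices $D(g)$. By Schur's lemma and Carathéodory's theorem, there are finitely many $g_i$ and weights $\lambda_i>0$ with $\sum_i\lambda_iD(g_i)|\psi\rangle\langle\psi|D(g_i)^\dagger=1$. We measure the single photon with the complex conjugate of this POVM, which takes only an interferometer and detectors. Outcome $i$ leaves $D(g_i)|\psi\rangle$, and we apply $g_i^{-1}$. Hence $\mathcal M(\psi)\le2T(N)+O(N)$, where $T(N)$ is the mean cost of $\Phi_N$.

Note that $T(N)$ is finite. Prepare a register entangled with the $N$-qubit Dicke states, and regard the two rails of each qubit as polarizations. A Fourier multiport then bunches the $N$ photons with probability $N!/N^N$, whatever the value of $k$.

The second operation is the *condensation* of $n$ photons from two modes into one, an idea taken from Ref. [6]. We need a version with a small loss. If all modes are tapped with the same reflectivity $\rho$, the number of tapped photons is binomial and independent of the state. Tapping none has no effect, and tapping one removes a particle from the symmetric $n$-particle state. Repeated tapping therefore subtracts exactly one photon, except with probability at most $n\rho$. With $\rho=n^{-3}$, up to $n$ subtractions all succeed except with probability $1/n$.

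Regard each photon as a qubit. Subtract $3\ell$ photons and measure $\ell$ of them along each Pauli axis. Let $\mathbf s$ be the vector of the three empirical means, and let $\mathbf b$ be the conditional Bloch vector of a remaining photon. Since $\sum_\alpha\sigma_\alpha\otimes\sigma_\alpha=1$ on symmetric states,

$$\mathbb E\,[\mathbf s\cdot\mathbf b]=1,\qquad\mathbb E\,|\mathbf s|^2=1+2/\ell .$$

Choose the output mode along $\mathbf s$ (arbitrarily if $\mathbf s=0$) and count the orthogonal mode. Let $\zeta$ be the component of $\mathbf b$ along the output mode, and let $\zeta_+=\max(\zeta,0)$. From $\mathbf s\cdot\mathbf b\le(|\mathbf s|^2+\zeta_+^2)/2$ we get $\mathbb E\,\zeta_+^2\ge1-2/\ell$. The counted fraction is $(1-\zeta)/2\le1-\zeta_+^2$, so its mean is at most $2/\ell$. For $\ell=\lceil\sqrt n\rceil$ the mean total loss is at most $8\sqrt n$. The loss thus exceeds $n^{3/4}$ with probability at most $8n^{-1/4}$.

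We use condensation in a tree like that of Ref. [5]. Fix a positive unit vector $v$ with $L$ components. A *block* of $n$ photons is the state $\sum_{\mathbf n}\langle\mathbf n|n;v\rangle\,|\mathbf n\rangle|\mathbf n\rangle$, in which $L$ registers record the occupation numbers of $L$ modes. Fourier transforms modulo a power of two $Q>n$ turn it into

$$Q^{-L/2}\sum_{\theta}|\theta\rangle\,|n;v^\theta\rangle,\qquad v^\theta_l=v_l\,e^{2\pi i\theta_l/Q}. \tag{6}$$

To merge two blocks, take $Q>n_1+n_2$, measure the difference of their registers $\theta$, and cancel it with phase shifters on the second block. We now have a two-mode Fock state $|n_1,n_2\rangle$ whose photons all share the internal state $v^\theta$. We condense it with optics that ignore the index $l$ and detectors that resolve it. Each detection contributes a factor $v_l^\theta$, whose modulus is independent of $\theta$ and whose phase we remove from the registers. The result is exactly a block again. We accept it if at most $(n_1+n_2)^{3/4}$ photons were lost.

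One-photon blocks come from emission. Blocks of a large constant size $n_0$ are obtained at constant cost, by merging on a beam splitter and accepting only when one port is dark. After $l$ further levels, a block has lost at most the fraction $\sum_{i\ge1}(2^in_0)^{-1/4}\le1/2$ of its $2^ln_0$ photons. The failure probabilities are summable over the levels, so Eq. (4) applies. Surplus photons are subtracted one at a time, with the same phase correction. For fixed $v$, a block of exactly $M$ photons therefore costs $O(M)$.

Blocks give control over phases, but $\Phi_N$ also requires control over intensities. To describe this, we introduce a label register $j=(x,y)$. Here $0\le y<Q$, with $Q$ now the least power of 2 above $N$, and we put $\varphi=2\pi y/Q$. The index $x=(\sigma,\nu)$ consists of a bit $\sigma$ and an integer $\nu\ge0$ smaller than the least power of 2 above $\sqrt{N/2}$. It takes $I\le\sqrt{8N}$ values. Let $p_x=\min(\nu^2/N,1/2)$ for $\sigma=0$, let $p_x$ be one minus this for $\sigma=1$, and define

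$$\Omega_j=\left(\sqrt{p_x}\,e^{i\varphi},\ \sqrt{1-p_x}\right).$$

For any family of vectors $v_j$ of equal norm, we write

$$\|n;v\rangle\!\rangle=(IQ)^{-1/2}\sum_j|j\rangle\,|n;v_j\rangle. \tag{7}$$

Our goal is $\|N;\Omega\rangle\!\rangle$, because it yields $\Phi_N$ with constant probability. An inverse Fourier transform on $y$ turns it into

$$I^{-1/2}\sum_{x,k}\sqrt{P_N(k|p_x)}\;|x\rangle|k\rangle|k,N-k\rangle .$$

Put $x(k)=(0,\lfloor\sqrt k\rfloor)$ for $k\le N/2$, and $x(k)=(1,\lfloor\sqrt{N-k}\rfloor)$ otherwise. Add $x(k)$ bitwise to $x$, measure $x$, and accept the outcome 0. For $x=x(k)$ and $\nu\ge1$ we have $|k-Np_x|\le2\nu$ and $Np_x(1-p_x)\ge\nu^2/2$, while for $\nu=0$ we have $P_N(k|p_x)=1$. By Eq. (3), every $k$ then has weight at least $e^{-8}/(4N)$. A table of size $N+1$ lowers all the weights to this value. We obtain $\Phi_N$ exactly, with probability at least $e^{-8}/4$.

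Call a phase *admissible* if it has the form $\theta(x)+c(x)\varphi$ with $c(x)$ an integer. Such a phase can be applied to the label, conditionally on another qubit if needed, with one table of size $O(\sqrt N)$ for each bit of $y$. Call a family $t_j$ *flat* if each component has a modulus independent of $j$ and an admissible phase. Flat families have two useful properties.

First, they can be counted without damage. Counting the modes of $t$ in $\|n;v\oplus t\rangle\!\rangle$ gives multinomial statistics independent of $j$. After an admissible phase correction, the state is $\|n';v\rangle\!\rangle$.

Second, $\|M;t\rangle\!\rangle$ can be made from one block with $v_l=|t_l|/\|t\|$. Put the label in uniform superposition and apply $\exp(i\sum_ln_l\arg t_{j,l})$, one bit of each $n_l$ at a time. Then measure the number registers in the Fourier basis, and cancel the resulting phases with phase shifters.

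The family $\Omega$ is not flat, but it can be completed to a flat family with only a weak non-flat remainder. Call $F_j=(\alpha_xe^{i\varphi},\beta_x)$ a *pair of weight* $\mu$ if $\alpha_x,\beta_x\ge0$ and $\alpha_x^2+\beta_x^2=\mu$. We claim that, for every odd $s$, there are flat families $w$ and $t$, a unitary $V$ independent of $j$, and a pair $r$ of weight $\epsilon=9\cdot2^{1-s}$ such that

$$V(\Omega_j\oplus w_j\oplus r_j)=t_j,\qquad q_x:=|r_{j,1}|^2/\epsilon\in[4/9,\,5/9]. \tag{8}$$

Moreover $V$, the number of modes, and the moduli in $w$ and $t$ depend only on $s$.

To see this, take a pair $F$ of weight $\mu$. Set $(\kappa,\kappa')=(\mu/2,\mu)$ if $\alpha_x^2\le\mu/2$, and $(\kappa,\kappa')=(\mu,\mu/2)$ otherwise. Define $F'=(\gamma e^{i\varphi},\gamma')$ by $\gamma^2=\kappa-\alpha^2$ and $\gamma'^2=\kappa'-\beta^2$. This is a pair of weight $\mu/2$. Two beam splitters map $F\oplus F'$ to the four amplitudes

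$$z_\pm=(\alpha\pm i\gamma)e^{i\varphi}/\sqrt2,\qquad z'_\pm=(\beta\pm i\gamma')/\sqrt2 .$$

For either sign, one of $z,z'$ has modulus $A=\sqrt\mu/2$ and the other has modulus $B=\sqrt{\mu/2}$.

Append to $z$ the flat amplitude $\pm\sqrt{AB}\,z/|z|$, with the plus sign when $|z|=A$. The vectors $(A,\sqrt{AB})$ and $(B,-\sqrt{AB})$ are orthogonal. A fixed beam splitter therefore sends all this light into one port $e_A$ when $|z|=A$, and into the other port $e_B$ when $|z|=B$. Treat $z'$ in the same way, with ports $e'_A$ and $e'_B$. Exactly one of $e_A,e'_A$ is lit, with a fixed modulus, and the same holds for $e_B,e'_B$. Mixing $e_A$ with $e'_A$ and $e_B$ with $e'_B$ on 50:50 beam splitters gives a flat family.

Starting from $F_0=\Omega$, make $s-1$ such steps. Then make a last step with $\kappa=\kappa'=5\mu$, for which $z_\pm$ and $z'_\pm$ are already flat. Its output $r=F_s$ has weight $9\mu=\epsilon$ and satisfies the condition on $q_x$. We now have fixed unitaries

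$$F_l\oplus F_{l+1}\oplus w^{(l)}\to t^{(l)},\qquad0\le l<s,$$

with $w^{(l)}$ and $t^{(l)}$ flat. Consider the direct sum of all the $F_l$ and all the $w^{(l)}$. Since $s$ is odd, the unitaries with even $l$ map it to a flat family $t$. Those with odd $l$ map it to $F_0\oplus F_s\oplus w$, with $w$ flat. Composing one map with the inverse of the other proves Eq. (8).

The remainder $r$ must be removed without revealing $x$. For this we need a measurement of the total photon number $S$ of two modes that tells little about how the photons are shared. Let $m$ be large and $m/2\le S\le2m$. Tap both modes with reflectivity $1/m$. Count the tapped light in the modes $(a\pm ib)/\sqrt2$ and the transmitted light in the modes $(a\pm b)/\sqrt2$. Let $g_\omega(k)$ be the amplitude of the outcome $\omega$ for the input $|k,S-k\rangle$. We claim that there is an absolute constant $c>0$ with

$$\sum_\omega\ \min_{0.3S\le k\le0.7S}|g_\omega(k)|^2\ge c. \tag{9}$$

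Keep only the outcomes with exactly one tapped photon, found in the $+$ port. They are indexed by the difference $\lambda$ of the two transmitted counts, and

$$|g_\lambda(k)|^2=\frac{(1-1/m)^{S-1}}{2m}\left[k\,\xi_{k-1}^2+(S-k)\,\xi_k^2\right].$$

Here $\xi_k=\langle\lambda|k,S-1-k\rangle$ is the real normalized eigenvector of $a^*b+b^*a$ with eigenvalue $\lambda$. It obeys

$$\lambda\xi_k=h_{k+1}\xi_{k+1}+h_k\xi_{k-1},\qquad h_k=\sqrt{k(S-k)}.$$

On the range of Eq. (9), $|g_\lambda(k)|^2$ is thus at least a constant times $E_k=\xi_{k-1}^2+\xi_k^2$.

Following Sonin's method for orthogonal polynomials [15], put $J_k=h_kE_k-\lambda\xi_k\xi_{k-1}$. The recurrence gives

$$J_{k+1}-J_k=(h_{k+1}-h_k)(\xi_k^2+\xi_{k-1}\xi_{k+1}).$$

On our range, $0.45S\le h_k\le S/2$ and $|h_{k+1}-h_k|\le1$. For $|\lambda|\le0.8S$ we therefore have $SE_k/20\le J_k\le SE_k$ and

$$|J_{k+1}-J_k|\le\tfrac12(E_k+E_{k+1})\le10\,(J_k+J_{k+1})/S .$$

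The range has at most $0.4S$ steps, so all the $E_k$ in it agree within an absolute factor. In particular, they are all at least a constant times $\xi_{k_0}^2$, where $k_0=\lfloor S/2\rfloor$. Finally,

$$\sum_\lambda\lambda^2\xi_{k_0}^2=h_{k_0}^2+h_{k_0+1}^2\le S^2/2 .$$

By Markov's inequality, the outcomes with $|\lambda|\le0.8S$ carry at least $7/32$ of the unit sum $\sum_\lambda\xi_{k_0}^2$. This proves Eq. (9).

We can now describe the *erasure* of the remainder, which is the basic step of the recursion. Consider $\|n;v\oplus\sqrt Y r\rangle\!\rangle$. The number $K$ of photons in the last two modes is binomial and independent of $j$. Given $K$ and $j$, these modes are in the state

$$\sum_k\sqrt{P_K(k|q_x)}\,e^{ik\varphi}\,|k,K-k\rangle .$$

Take a copy of $\Phi_m$, with terms $|u\rangle|u,m-u\rangle$. Apply the above measurement to the two first modes, and again to the two second modes. The totals are $S=k+u$ and $S'=K+m-S$, so $K$ is revealed. We continue if $|K-m|\le m/100$ and $0.9m\le S\le1.1m$.

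Let $\mathcal K$ be the set of $k$ for which both $k$ and $K-k$ lie in $[0.43m,0.57m]$. For $k\in\mathcal K$ we have $0\le S-k\le m$, and both $k/S$ and $(K-k)/S'$ lie in $[0.3,0.7]$. The register of $\Phi_m$ now holds $S-k$, with the known factor $g_\omega(k)g_{\omega'}(K-k)/\sqrt{m+1}$. A table of size $m+1$ removes the values outside $\mathcal K$ and replaces each $g$ by its minimum modulus on $\mathcal K$. A subtraction then converts the register to $k$.

Up to a scalar, the net operation is $\sum_{k\in\mathcal K}|k\rangle\langle k,K-k|$. By Eq. (9), the squared scalars of the accepted outcomes add up to at least $c^2(m/5-1)/(m+1)$.

Next, cancel the phase $e^{ik\varphi}$ and subtract $\lfloor Kq_x\rfloor$ from the register. Project it onto the uniform superposition of $0,\dots,D-1$, where $D$ is the power of 2 in $(\sqrt K/2,\sqrt K]$. For large $m$, the values of $k$ involved lie in $\mathcal K$ and satisfy $|k-Kq_x|\le\sqrt K$. By Eq. (3), the amplitude of this projection is a positive function of $x$ whose square is at least $e^{-5}/3$. A table on $x$ makes it constant.

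Thus, for each $K$ within 1% of $m$, the erasure leaves exactly $\|n-K;v\rangle\!\rangle$ with probability at least an absolute constant $c_1$. It uses one copy of $\Phi_m$, one table of size $m+1$, and $O(\log N)$ tables of size $O(\sqrt N)$.

Let us assemble these operations. Fix $s$, and put $W=\|w\|^2+\epsilon$. Below, $o(1)$ refers to $N\to\infty$ at fixed $s$. Prepare $\|M;t\rangle\!\rangle$ with $M=\lceil2(1+W)N\rceil$, and apply $V^{-1}$. Removing $w$ and $r$ at once would leave a random photon number, so we remove them in rounds. Between rounds the state is

$$\big\|\,n;\ \sqrt X\,\Omega\oplus\sqrt Z\,(w\oplus r)\big\rangle\!\big\rangle,\qquad X+WZ=n, \tag{10}$$

and initially $X=Z=2N+O(1)$.

A round has targets $X',Z'$ with $0\le X-X'\le Z-Z'$. We split off $\sqrt{X-X'}\,(\Omega\oplus w\oplus r)$, send it through $V$, and count it. We also split off $\sqrt Y(w\oplus r)$, where $Y=(Z-Z')-(X-X')$. We count its part $w$ and erase its part $r$ with $m=\lceil\epsilon Y\rceil$. The state again has the form (10), with parameters $(X',Z')$ multiplied by $n'/(X'+WZ')$, where $n'$ is the new photon number. The number $n-n'$ of photons split off is binomial, with variance at most $(1+W)Z$.

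We make $R$ rounds, numbered $i=0,\dots,R-1$. Put $Z_i=(2N)^{(2/3)^i}$. In round $i$ we choose $X'=N+Z_{i+1}/2$ and $Z'=Z_{i+1}$, except that $Z'=0$ in the last round. Suppose that before round $i$

$$Z=(1+o(1))Z_i,\qquad X=N+(\tfrac12+o(1))Z_i, \tag{11}$$

as is true for $i=0$. Then the targets are allowed, $Y=(\frac12+o(1))Z_i$, and $m\le2\epsilon N$. By Chebyshev's inequality, with probability $1-o(1)$ the number $K$ is within 1% of $m$, and $n'$ is within $Z_i^{0.6}=o(Z_{i+1})$ of its mean. Hence Eq. (11) propagates. With probability at least $(1-o(1))c_1^R$, we end with $\|n;\Omega\rangle\!\rangle$ for a known $n$ in $[N,N+Z_R]$. Given $\chi>0$, we choose $R$ with $(2/3)^R<\chi$, so that the surplus is at most $N^\chi$ for large $N$.

These last few photons can be removed one at a time, using the teleportation ancilla of Ref. [9]. Put $H=\lceil10N^\chi\rceil$ and tap both modes with reflectivity $1/(nH)$. Prepare off-line a register and $H$ dual-rail qubits in the state

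$$\frac1{\sqrt{H+1}}\sum_{u=0}^H|u\rangle\,|1^u0^{H-u}\rangle\,|0^u1^{H-u}\rangle .$$

Send the first tapped mode and the first $H$ rails into one Fourier multiport, send the second tapped mode and the other $H$ rails into another, and count all outputs. If the two totals are $S$ and $S'$, then $S+S'-H$ photons were tapped.

If this number is zero, the state is unchanged and we try again. Suppose that it is one and that $1\le S\le H$. In each multiport, the two possible input patterns are cyclic shifts of each other, so their amplitudes differ only by a known phase. After correcting it, the bit $S-u$ holds the tapped photon's state $\sqrt{p_x}e^{i\varphi}|1\rangle+\sqrt{1-p_x}|0\rangle$. Admissible phases and fixed single-qubit gates rotate this bit to $|0\rangle$, leaving $\|n-1;\Omega\rangle\!\rangle$.

All other outcomes are failures. Their probability is at most $2/H$ per removed photon, hence at most $1/5$ in total. Each removal takes $O(H)$ tries on average. We thus reach $\|N;\Omega\rangle\!\rangle$, and from it $\Phi_N$.

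It remains to add up the costs. Apart from off-line preparations, an attempt uses at most $N^\chi\,{\rm polylog}\,N$ small circuits and tables of size $O(\sqrt N)$. It also uses $R+1$ tables of size $O(N)$. We let each small circuit fail with probability $N^{-2\chi}$, which gives a total failure probability $o(1)$. The small circuits, the small tables and the teleportation ancillas then cost

$$N^{O(\chi)}+N^{1/2+\chi}\,{\rm polylog}\,N ,$$

which is $O(N)$ for a sufficiently small absolute constant $\chi$. This choice fixes $R$. For large $N$, an attempt succeeds with probability at least $c_0=c_1^Re^{-8}/8$.

The essential point is that $R$ and $c_0$ do not depend on $s$. The cost of the block does depend on $s$, but it is linear in $N$. Repeating until success, we obtain for all $N$ beyond a threshold $N_s$

$$T(N)\le C_sN+\frac R{c_0}\max_{m\le2\epsilon N}T(m). \tag{12}$$

Choose $s$ so that $2\epsilon R/c_0\le1/2$. Since $T$ is finite below $N_s$, induction gives $T(N)=O(N)$. This proves the upper bound in Eq. (2). Only the final single-photon measurement and the rotation $g_i^{-1}$ depend on $\psi$, so the target may be chosen after all the photons have been spent.

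Let us now turn to the lower bound. A fixed interferometer gathers $N$ single photons into one mode with probability at most $N!/N^N$ [16]. We show that extra photons and feed-forward cannot overcome this unless the excess is proportional to $N$. Consider any adaptive protocol that uses at most $M$ single photons. We may assume that all of them are present from the start, and that every mode except the two outputs is eventually counted. We claim that the probability $P$ of ending with exactly $N$ photons in the outputs, in any state, obeys

$$P\le(N+1)\binom MN^{2}\frac{N!}{M^N}. \tag{13}$$

For a given record $\omega$ with $M-N$ counted photons, the protocol is a fixed interferometer followed by a projection onto photon numbers. Its Kraus operator $\mathcal A_\omega$ therefore satisfies

$$\mathcal A_\omega^\dagger|N;v\rangle=\frac1{\sqrt{N!}}\Big(\sum_{i=1}^Mf_ia_i^*\Big)^N\mathcal A_\omega^\dagger|0\rangle,\qquad\sum_i|f_i|^2\le1,$$

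where $f$ is the output mode $v$ propagated back to the $M$ input modes. Write $|1_U\rangle$ for single photons in a set $U$ of inputs. Expanding the product gives

$$\langle1^M|\mathcal A_\omega^\dagger|N;v\rangle=\sqrt{N!}\sum_{|U|=N}\Big(\prod_{i\in U}f_i\Big)\langle1_{U^c}|\mathcal A_\omega^\dagger|0\rangle .$$

By the Cauchy–Schwarz and Maclaurin inequalities, the squared modulus is at most

$$N!\binom MNM^{-N}\sum_{|U|=N}\big|\langle0|\mathcal A_\omega|1_{U^c}\rangle\big|^2 .$$

For each $U$, the sum over $\omega$ of the last term is at most 1, because it is a sum of outcome probabilities for the same protocol run on $|1_{U^c}\rangle$. The identity on the states (1) is $N+1$ times the uniform average of $|N;v\rangle\langle N;v|$. Summing over $\omega$ and averaging over $v$ thus proves Eq. (13).

For $M=\lfloor6N/5\rfloor$, Stirling's formula shows that the right-hand side of Eq. (13) is $e^{-(0.1009\ldots+o(1))N}$. Any protocol must therefore use more than $M$ photons except with exponentially small probability, and the lower bound in Eq. (2) follows.

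The scheme assumes ideal components, and we have not shown that it tolerates a fixed loss. By Markov's inequality, a run stopped after $2CN$ photons succeeds with probability at least $1/2$. With detectors of efficiency $\eta$, such a run misses a photon with probability at most $2CN(1-\eta)$, so $1-\eta\ll1/N$ is sufficient. Our constant $C$ is far too large for practical use, and the weak taps and the final interferometer require polynomially many passive components. Equation (2) settles the scaling of the photon cost, while its best constant remains open.
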